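\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{First Passage Densities and Bridge Probabilities for Arbitrary Continuous Boundaries and All Hurst Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borovkov and Downes expressed the first passage density of a diffusion through a Lipschitz boundary $g$ in terms of the probability that a bridge ending just below $g(t)$ does not cross $g$. We prove such a formula for every continuous boundary and for equations driven by fractional Brownian motion of any index $H\in(0,1)$. For almost every $t$, the bridge ending at $g(t)-\ep$ stays below $g$ with probability $(f(t)+o(1))\ep^{(1-H)/H}$. The absolutely continuous part of the first passage law has density $c_Hf(t)p(t,g(t))$, where $p$ is the density of the process, $c_H$ depends only on $H$, and $c_{1/2}=1/2$. The singular part is carried by the times at which the bridge probability is not $O(\ep^{(1-H)/H})$. We also prove the formula, together with its converse, at each individual time where the boundary is flat on the scale of the noise.
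\end{abstract}

\section{Introduction}

Let $(W_s)$ be a standard fractional Brownian motion with Hurst index $H\in(0,1)$, and let $(X_s)$ solve
\begin{equation}\label{sde}
X_s=x+\int_0^s\mu(u,X_u)\,du+W_s
\end{equation}
in an open interval $\cI\ni x$. We assume that $\mu$ and $\partial_y\mu$ are continuous on $[0,\infty)\times\cI$. No growth condition is imposed, and the solution is killed at the time $\zeta\le\infty$ when it leaves $\cI$ or explodes. A \emph{boundary} is any continuous function $g:[0,\infty)\to\cI$ with $g(0)>x$. Put
\[
\tau:=\inf\{s<\zeta:X_s\ge g(s)\},\qquad\inf\emptyset:=\infty .
\]

For $H=1/2$, Borovkov and Downes \cite[Theorem 1]{BD} proved the following. Suppose that $g$ is Lipschitz on $(a,b)$ and that, for $t\in(a,b)$,
\[
\Pr(\tau>t\mid X_t=z)=(f(t)+o(1))(g(t)-z),\qquad z\uparrow g(t),
\]
with $f$ continuous. Then $\tau$ has density $\frac12f(t)p(t,g(t))$ on $(a,b)$, where $p(t,\cdot)$ is the density of $X_t$. They verified the assumed expansion for $C^2$ boundaries and for $C^1$ drifts satisfying a growth condition \cite[Theorem 2]{BD}.

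We remove both the Lipschitz condition and the continuity of $f$, and show that the expansion holds at almost every time for every boundary (Theorem~\ref{main}). We also show that the formula does not depend on the Markov property. It holds for all $H$, with the power $(1-H)/H$ in place of the linear term and a universal constant in place of $\frac12$. Theorem~\ref{point} is a version at a single prescribed time. Related work is discussed in Remarks~\ref{r:brown}--\ref{r:method}.

Section~\ref{s:main} states the results. Section~\ref{s:obst} contains estimates for fractional Brownian motion conditioned to stay below a function. Theorem~\ref{point} is proved in Section~\ref{s:point} and is used to prove Theorem~\ref{main} in Section~\ref{s:proof}. Section~\ref{s:ex} gives examples.

\section{Main Results}\label{s:main}

Let $\nu$ be the law of $\tau$ restricted to $(0,\infty)$. By Lemma~\ref{bridge} below, for each $t>0$ the measure $\Pr(X_t\in dz,\ \zeta>t)$ has a positive continuous density $p(t,z)$ on $\cI$, and the conditional laws given $X_t=z$ have a weakly continuous version. We always use this version. Set $\vartheta:=(1-H)/H$ and
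\[
\Psi_t(\ep):=\Pr\Big(\sup_{0\le s\le t}(X_s-g(s))<0\,\Big|\,X_t=g(t)-\ep\Big),\qquad
f(t):=\lim_{\ep\downarrow0}\frac{\Psi_t(\ep)}{\ep^{\vartheta}},
\]
whenever the limit exists. Write $\bar f(t)$ for the upper limit. With $M:=\max_{[0,1]}W$, define
\begin{equation}\label{const}
\kappa_H:=\lim_{\ep\downarrow0}\ep^{-\vartheta}\Pr(M\le\ep),\qquad c_H:=\frac{H\,\E M}{\kappa_H}.
\end{equation}
This limit is positive and finite (see Remark~\ref{r:fbm} and Lemma~\ref{flat}). For $H=1/2$ the reflection principle gives $\kappa_H=\E M=\sqrt{2/\pi}$, so $c_{1/2}=1/2$.

\begin{thm}\label{main}
Let $H\in(0,1)$ and let $g$ be any boundary.
\begin{itemize}
\item[(i)] For almost every $t>0$ the limit $f(t)$ exists and is finite. The absolutely continuous part of $\nu$ has density
\begin{equation}\label{formula}
p_\tau(t)=c_H\,f(t)\,p(t,g(t)).
\end{equation}
\item[(ii)] The singular part of $\nu$ has no atoms and is carried by $\{t:\bar f(t)=\infty\}$.
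\end{itemize}
In particular, if $\bar f(t)<\infty$ for all but countably many $t\in(a,b)$, then $\tau$ has density \eqref{formula} on $(a,b)$.
\end{thm}

To state the pointwise result, put
\[
\phi_t(s):=g(t-s)-g(t),\qquad 0\le s\le t .
\]
Call a continuous function $\phi$ with $\phi(0)=0$ \emph{flat} if $\min_{[ar,br]}\phi=o(r^H)$ as $r\downarrow0$, for all $0<a<b$. This holds if $\phi(s)=o(s^H)$, but it also allows narrow upward spikes.

\begin{thm}\label{point}
Fix $t>0$ and suppose that $\phi_t$ is flat. Then $\Psi_t$ is regularly varying at zero with index $\vartheta$, and
\begin{equation}\label{equiv}
\Pr(t-r<\tau\le t)\sim c_H\,p(t,g(t))\,r^H\Psi_t(r^H),\qquad r\downarrow0 .
\end{equation}
Hence $f(t)$ exists in $[0,\infty]$ if and only if the distribution function of $\tau$ has a left derivative in $[0,\infty]$ at $t$, and that derivative is then given by \eqref{formula}. If
\begin{equation}\label{dini}
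\int_0^t s^{-1-H}\max_{[0,s]}|\phi_t|\,ds<\infty,
\end{equation}
then $\phi_t$ is flat and $f(t)$ exists in $(0,\infty)$.
\end{thm}

\begin{rem}\label{r:brown}
The formula of \cite{BD} is related to an earlier one of Durbin \cite{Du}. For Brownian motion and boundaries that are H\"older of order greater than $1/2$, Lee \cite{Lee} showed that the first passage density exists and is proportional to the boundary derivative of the killed heat kernel. At order $1/2$ the law can be singular \cite{KW}. For graphs of that regularity, absolute continuity of caloric measure is related to a square Dini condition in \cite{BEFS}. Condition \eqref{dini} is the analogue of the classical Brownian integral test; see \cite{Uc}.
\end{rem}

\begin{rem}\label{r:fbm}
The exponent in \eqref{const} was found by Molchan \cite{Mol}. The existence of $\kappa_H$ was proved by M\"onch \cite{Mo} for $H<1/2$; see also \cite{Sh}, where a polynomial error term is obtained. We rederive it in order to identify $c_H$, and claim no novelty for it. Zoia, Rosso and Majumdar \cite{ZRM} predicted the exponent $\vartheta$ for the density of fractional Brownian motion near a constant absorbing boundary. We do not know $c_H$ in closed form when $H\ne1/2$.
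\end{rem}

\begin{rem}\label{r:method}
Lemma~\ref{cov} combines the covariance representation of Helffer and Sj\"ostrand \cite{HS,NS} with the weighting argument of Combes and Thomas \cite{CT}. The use of the growth of the expected maximum in Lemma~\ref{flat} goes back to \cite{Mol}. The passage through cone points and Plessner's theorem in Section~\ref{s:proof} is modelled on the boundary theory of conformal maps \cite[Chapter 6]{Po}.
\end{rem}

\begin{rem}
Defining $\tau$ by a strict inequality, as in \cite{BD}, does not change its law. Indeed, if the two times differ, then $\max_{[0,u]}(X-g)=0$ for some rational $u<\zeta$. The function $h(s)=\E W_sW_u$ is strictly increasing on $[0,u]$. Hence this equality holds for at most one path on each line $W+\R h$, and so has probability zero.
\end{rem}

\begin{rem}
Suppose that a process $Y$ is reduced to \eqref{sde} by the transformation $y\mapsto\int^ydu/\sigma(u)$, with $\sigma$ positive and continuous. In terms of the boundary, bridges and density of $Y$, formula \eqref{formula} becomes $p_\tau(t)=c_H\sigma(g(t))^{1/H}f(t)p(t,g(t))$.
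\end{rem}

\section{Conditioning to Stay Below an Obstacle}\label{s:obst}

In this section $B$ is a fractional Brownian motion on $[0,\infty)$, with covariance $\cR(s,u)=\frac12(s^{2H}+u^{2H}-|s-u|^{2H})$. With $H':=\min(H,1-H)$, elementary estimates give
\begin{equation}\label{Rb}
0\le\cR(s,u)\le C(su)^H\min(s/u,u/s)^{H'} .
\end{equation}
The same upper bound holds for $s|\partial_s\cR(s,u)|$ when $u\notin[s/2,2s]$.

Write $\|w\|_r:=\max_{[0,r]}|w|$, and call the intervals $I_j:=[2^j,2^{j+1})$, $j\in\mathbb Z$, \emph{blocks}. Let $\cA_K$ be the class of \emph{obstacles} $\psi:(0,\infty)\to(-\infty,\infty]$ with $\psi(s)\ge-Ks^H$. An obstacle specified on a subset equals $\infty$ elsewhere, and to \emph{delete} a block is to set $\psi=\infty$ on it. Put $[\psi]:=\{B\le\psi\}$. When $\Pr[\psi]>0$, we write $\Pr_\psi$ and $\E_\psi$ for conditioning on $[\psi]$. The constants $c,C$ in Lemmas~\ref{apriori}--\ref{mix} depend only on $H$, $K$ and their subscripts.

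\begin{lem}\label{apriori}
Let $\psi,\psi'\in\cA_K$.
\begin{itemize}
\item[(a)] If $\Pr[\psi]>0$, then $\E_\psi|B_s-B_u|^n\le C_n|s-u|^{nH}$ for all $n\ge1$. Consequently $\E_\psi\|B\|_r^n\le C_nr^{nH}$, and the laws $\Pr_\psi$ are tight.
\item[(b)] With the convention $\infty-\infty=0$, and provided the sum is finite,
\[
\Pr[\psi]\le\Pr[\psi']\exp\Big(C\sum_j\min\big\{1,\,2^{-jH}\sup_{I_j}|\psi-\psi'|\big\}\Big).
\]
\end{itemize}
\end{lem}

\begin{proof}
By separability, $[\psi]$ is a countable intersection of sets $\{B_s\le\psi(s)\}$. By monotone limits we may therefore assume that the obstacles are finite at only finitely many points $s_i$.

The function $\ell(\psi):=\log\Pr[\psi]$ is smooth and increasing in the values $\psi(s_i)$, and it is concave by Pr\'ekopa's theorem. Let $\pi_i\ge0$ be its partial derivatives. Differentiating the Cameron--Martin formula in the direction $\cR(s,\cdot)$ gives
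\begin{equation}\label{mean}
m(s):=\E_\psi B_s=-\sum_i\pi_i\cR(s,s_i).
\end{equation}
By \cite[Theorem 5.1]{BL}, conditioning a Gaussian vector on a convex set does not increase the centred absolute moments of order $n\ge1$ of any linear functional. So (a) holds with $B-m$ in place of $B$, and Kolmogorov's criterion gives $\E_\psi\|B-m\|_{2^{j+1}}\le b2^{jH}$ with $b=b(H)$. We claim that
\begin{equation}\label{press}
\varpi_j:=2^{jH}\sum_{s_i\in I_j}\pi_i\le4b+4K+2 .
\end{equation}
Since $\cR\ge\frac122^{2jH}$ on $I_j^2$, we have $m\le-\frac12\varpi_j2^{jH}$ on $I_j$. If \eqref{press} failed, then $B\le\psi-2^{jH}$ on $I_j$ with $\Pr_\psi$-probability at least $1/2$. Concavity would then give the contradiction
\[
-\log2\le\ell(\psi-2^{jH}\ind_{I_j})-\ell(\psi)\le-\varpi_j<-2 .
\]

Let $u<s\le2u$. In \eqref{mean}, use $|\cR(s,s_i)-\cR(u,s_i)|\le(s-u)^Hs_i^H$ for $s_i\in[u/2,4u]$, and the derivative bound following \eqref{Rb} for the other $s_i$. By \eqref{press} we get $|m(s)-m(u)|\le C(s-u)^H$. Dyadic summation extends this to all $0\le u<s$. This proves the first claim of (a), and the others follow by Kolmogorov's criterion.

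For (b), change one block at a time. By \eqref{press}, a change on $I_j$ alters $\ell$ by at most $C2^{-jH}\sup_{I_j}|\psi-\psi'|$. It also alters $\ell$ by at most $C$. To see this, delete $I_j$. By (a), imposing the level $K'2^{jH}$ on $I_j$ costs at most a factor $2$ if $K'$ is large. By \eqref{press}, lowering this level to $-2K2^{jH}$ costs a bounded factor. Both obstacles lie between the one so obtained and the one with $I_j$ deleted.
\end{proof}

A \emph{block event} on $I_j$ is an event $E=\{B\le\chi\text{ on }I_j\}$ with $\chi\in\cA_K$. By Lemma~\ref{apriori}(b), for $0<\eta\le1$,
\begin{equation}\label{block}
\Pr_\psi(E)\ge c,\qquad\Pr_\psi(B\le\chi+\eta2^{jH}\text{ on }I_j)-\Pr_\psi(E)\le C\eta .
\end{equation}
Say that $F$ is \emph{Lipschitz at scale $r$} if $|F(w)-F(w')|\le r^{-H}\|w-w'\|_r$ for all paths $w,w'$.

\begin{lem}\label{cov}
There is $\delta=\delta(H)>0$ with the following property. If $\Pr[\psi]>0$ and $F,G$ are bounded and Lipschitz at scales $r$ and $R$ respectively, where $r\le R$, then $|\Cov_\psi(F,G)|\le C(r/R)^\delta$.
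\end{lem}

\begin{proof}
Up to a constant factor, $\cR(s,u)$ equals
\[
\int_0^\infty\big[(1-\cos s\lambda)(1-\cos u\lambda)+\sin s\lambda\sin u\lambda\big]\lambda^{-1-2H}d\lambda .
\]
Parseval's formula for the Mellin transform turns this into the known spectral representation
\[
\cR(s,u)=\int_\R s^{H+i\theta}u^{H-i\theta}\sigma(\theta)\,d\theta,\qquad
\sigma(\theta)=c\cosh(\pi\theta)\,\Gamma(-H+i\theta)\Gamma(-H-i\theta).
\]
The function $\sigma$ is positive on $\R$ and analytic for $|\operatorname{Im}\theta|<H'$. By Stirling's formula, $|\sigma(\theta+z)|\le C\sigma(\theta)\asymp(1+|\theta|)^{-1-2H}$ for real $\theta$ and complex $|z|\le H'/2$. By Cauchy's estimate we can fix $\delta\in(0,H'/2)$ with $|\sigma(\theta+i\delta)-\sigma(\theta)|\le\sigma(\theta)/2$ on $\R$.

For distinct points $s_j>0$ and real vectors $\alpha,\beta$, put
\[
\mathcal B(\beta,\alpha):=\sum_{j,l}\beta_j\alpha_l(s_j/s_l)^\delta\cR(s_j,s_l),\qquad
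\|\alpha\|^2:=\sum_{j,l}\alpha_j\alpha_l\cR(s_j,s_l).
\]
Shifting the contour shows that the factor $(s/u)^\delta$ replaces $\sigma(\theta)$ by $\sigma(\theta+i\delta)$ in the spectral representation. Therefore
\begin{equation}\label{sector}
|\mathcal B(\beta,\alpha)|\le\tfrac32\|\beta\|\,\|\alpha\|,\qquad\mathcal B(\alpha,\alpha)\ge\tfrac12\|\alpha\|^2 .
\end{equation}

By linear interpolation, mollification and monotone limits, we may assume that $F$ and $G$ are smooth functions of $(B_{s_j})$, with $r$ and $R$ among the $s_j$, and that $\psi=\infty$ off these points. We may also replace the conditioning by a weight $\exp(-\sum_jV_j(B_{s_j}))$, where the $V_j$ are smooth and convex with bounded second derivatives, since the indicator of $[\psi]$ is a decreasing limit of such weights.

Let $A$ be the inverse of the matrix $(\cR(s_j,s_l))$. The Helffer--Sj\"ostrand representation \cite{HS,NS} provides a vector field $v$ in the Sobolev space $H^1$ of the weighted measure such that $\Cov(F,G)=\E\langle v,\nabla G\rangle$ and, for all $\tilde v$ in that space,
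\[
\E\Big[\sum_j\big(\nabla v_j\cdot\nabla\tilde v_j+V_j''v_j\tilde v_j\big)+\langle Av,\tilde v\rangle\Big]=\E\langle\nabla F,\tilde v\rangle .
\]
Take $\tilde v_j=s_j^{2\delta}v_j$ and put $\alpha_j=s_j^\delta(Av)_j$. Then $\sum_j\beta_js_j^\delta v_j=\mathcal B(\beta,\alpha)$ for every $\beta$. The sum over $j$ in the last display is nonnegative, so
\[
\E\,\mathcal B(\alpha,\alpha)\le\E\,\mathcal B\big((s_j^\delta\partial_jF),\alpha\big),\qquad
\Cov(F,G)=\E\,\mathcal B\big((s_j^{-\delta}\partial_jG),\alpha\big).
\]
Now $\|(s_j^\delta\partial_jF)\|\le\sum_js_j^{H+\delta}|\partial_jF|\le r^\delta$, and similarly $\|(s_j^{-\delta}\partial_jG)\|\le R^{-\delta}$. By \eqref{sector}, $(\E\|\alpha\|^2)^{1/2}\le3r^\delta$, and the result follows.
\end{proof}

For $\psi_n,\psi\in\cA_K$ with $\Pr[\psi_n]>0$, write $\psi_n\to\psi$ if, for each $j$, the indicator of $\{B\le\psi_n\text{ on }I_j\}$ converges in $\Pr$-probability to that of $\{B\le\psi\text{ on }I_j\}$. We allow $\Pr[\psi]=0$.

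\begin{lem}\label{mix}
\begin{itemize}
\item[(a)] Let $\psi\in\cA_K$ with $\Pr[\psi]>0$, and let $\psi'$ be obtained by deleting $I_j$. Suppose that $F$ is the indicator of a block event on $I_i$, or that $|F|\le1$ and $F$ is Lipschitz at scale $2^i$. Then $|\E_\psi F-\E_{\psi'}F|\le C2^{-\delta|i-j|/3}$.
\item[(b)] If $\psi_n\to\psi$, then $\Pr_{\psi_n}$ converges weakly to a law depending only on $\psi$.
\item[(c)] If also $\psi_n'\to\psi'$, and $\psi_n=\psi_n'$ outside a fixed finite set of blocks, then $\Pr[\psi_n]/\Pr[\psi_n']$ has a positive finite limit depending only on $\psi$ and $\psi'$.
\end{itemize}
\end{lem}

\begin{proof}
The difference in (a) equals $\Cov_{\psi'}(F,\ind_E)/\Pr_{\psi'}(E)$, where $E=\{B\le\psi\text{ on }I_j\}$. By \eqref{block}, $\ind_E$ is within $C\eta$ in $L^1(\Pr_{\psi'})$ of
\[
\big(1-\eta^{-1}2^{-jH}\sup\nolimits_{I_j}(B-\psi)^+\big)^+ .
\]
Approximate $F$ in the same way if it is an indicator. Lemma~\ref{cov} bounds the covariance by $C\eta+C\eta^{-2}2^{-\delta|i-j|}$. Take $\eta=2^{-\delta|i-j|/3}$.

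By (a), deleting all blocks with $|j|>N$ changes $\E_{\psi_n}F$ by at most $C_i2^{-\delta N/3}$, uniformly in $n$. After this deletion the conditioning events converge to an event of positive probability. Together with tightness, this proves (b). The same argument shows that the conditional probabilities of convergent block events converge. For (c), change one block at a time. Each ratio is then a quotient of two such probabilities, and both are at least $c$.
\end{proof}

Let $\psi$ be continuous on $[0,\rho]$, with $\psi(0)=0$ and $\psi(s)\ge-Ks^H$. Define
\begin{equation}\label{Edef}
E_r^\rho(a,y):=\{B\le yr^H+\psi\text{ on }[ar,\rho]\}.
\end{equation}
Call $(a,y)$ \emph{admissible} if $a=1$ and $y\in\R$, or if $a=0$ and $y>0$.

\begin{lem}\label{flat}
For admissible $(a,y)$, the ratio $\Pr(E_r^\rho(a,y))/\Pr(E_r^\rho(1,0))$ stays bounded away from $0$ and $\infty$ as $r\downarrow0$. If $\psi$ is flat, it converges to a limit $V(a,y)$ that does not depend on $\psi$ or $\rho$. Moreover, $\kappa_H$ exists in $(0,\infty)$, $V(0,y)=V(0,1)y^\vartheta$ for $y>0$, and, with $V(0,y):=0$ for $y\le0$,
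\begin{equation}\label{Vint}
\int_\R\big(V(1,y)-V(0,y)\big)\,dy=c_HV(0,1).
\end{equation}
\end{lem}

\begin{proof}
After scaling, the obstacle is $y+r^{-H}\psi(r\,\cdot)$ on $[a,\rho/r]$. Replace $y$ by $0$ on $[2^N,\infty)$ and, if $a=0$, delete $(0,2^{-N})$. For large $N$, parts (b) and (a) of Lemma~\ref{apriori} show that this changes the probability by a factor $1+O(2^{-NH})$, uniformly in $r$. The new obstacle differs from the one in the denominator on at most $2N$ blocks. This proves the first claim.

If $\psi$ is flat, then $\sup_{I_j}(w-r^{-H}\psi(r\,\cdot))\to\sup_{I_j}w$ for every continuous $w$. Also, $\sup_{I_j}B$ has no atoms, by \eqref{block}. So the scaled obstacles have the same limits as for $\psi=0$. Apply Lemma~\ref{mix}(c) and let $N\to\infty$ to obtain the second claim.

Now put $M_a^T:=\max_{[a,T]}B$. By self-similarity and stationarity of increments,
\[
\int_\R\Pr(M_1^T\le y<M_0^T)\,dy=\E(M_0^T-M_1^T)=\big(T^H-(T-1)^H\big)\E M .
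\]
The event in the integrand implies $M_1^T\le|y|$ and $\|B\|_1\ge|y|$. By Lemma~\ref{apriori}, its probability is at most $C_n(1+|y|)^{C-n}\Pr(M_1^T\le0)$ for every $n$. Let $v$ be the integral in \eqref{Vint}; it is positive because $V(1,y)>0$ for $y<0$. Dominated convergence gives $v<\infty$ and $v\,\Pr(M_1^T\le0)\sim HT^{H-1}\E M$ as $T\to\infty$. Hence, for $y>0$,
\[
\Pr(M\le yT^{-H})=\Pr(M_0^T\le y)\sim v^{-1}V(0,y)\,HT^{H-1}\,\E M .
\]
This gives the remaining claims.
\end{proof}

The last lemma of this section will allow us to deduce flatness from a lower bound on a non-crossing probability.

\begin{lem}\label{tangent}
There is $c_0=c_0(H)>0$ such that the following holds. If $r<\rho$ are powers of $2$, and $\chi$ is continuous with $|\chi(s)|\le Ks^H$, then
\[
\log\Pr(B\le\chi\text{ on }[r,\rho])\le(1-H)\log\frac r\rho+c_0\int_r^\rho\frac{\chi(s)}{s^{1+H}}\,ds+C_K .
\]
\end{lem}

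\begin{proof}
By Lemma~\ref{apriori}(b) we may assume $\chi(r)=\chi(\rho)=0$. Extend $\chi$ by zero. For an interval $J$, put
\[
\Delta(J):=\log\Pr(B\le\chi\text{ on }J)-\log\Pr(B\le0\text{ on }J).
\]
If $J\supset[r,\rho]$ is compact in $(0,\infty)$, then $|\Delta(J)-\Delta([r,\rho])|\le C_K$. Indeed, add the blocks of $J\setminus[r,\rho]$ one at a time. The two conditional probabilities of each added constraint are at least $c$. By Lemma~\ref{mix}(a), their difference decays geometrically in the number of blocks separating that constraint from $[r,\rho]$.

Take finite sets increasing to a dense subset of $[1,T]$, with the zero obstacle on them. Let $\pi^T$ be a subsequential weak limit of the measures with masses $\pi_i$ at $s_i$. By \eqref{press}, $\int_{I_j}s^H\pi^T(ds)\le C$. Concavity and scaling give
\[
\Delta([\lambda,\lambda T])\le\int\lambda^{-H}\chi(\lambda s)\,\pi^T(ds).
\]
Integrate against $d\lambda/\lambda$ over $[\rho/T,r]$. For $\rho/r\le s\le Tr/\rho$, the inner integral on the right equals $s^H\int\chi(u)u^{-1-H}du$. The other values of $s$ contribute $O(1)$ as $T\to\infty$. Divide by $\log T$, and let $T\to\infty$ along a sequence on which $\int s^H\pi^T(ds)/\log T$ converges, say to $c_0\ge0$. Since $\Pr(B\le0\text{ on }[r,\rho])\le C(r/\rho)^{1-H}$ by the previous proof, the inequality follows.

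Finally, take $\chi(s)=Ks^H$. Lemma~\ref{apriori}(a), applied in $\cA_0$, shows that each block has conditional probability at least $1-C/K$, with $C=C(H)$. For large $K$ this is incompatible with $c_0=0$.
\end{proof}

\section{Proof of Theorem~\ref{point}}\label{s:point}

We first construct the bridges. We then show that the drift and the pinning contribute only a constant factor to the probabilities of the events \eqref{Edef}. From now on, constants may depend on $t,x,\mu$ and $g$.

Fix $t$ and reverse time by setting $B_s:=W_{t-s}-W_t$, $0\le s\le t$. This is again a fractional Brownian motion. We regard $X,\zeta,\tau$ as functions of its path $w\in\Omega:=\{w\in C[0,t]:w(0)=0\}$. We use the Mandelbrot--Van Ness representation
\begin{equation}\label{mvn}
B_s=\int_\R\big(\cK(s-v)-\cK(-v)\big)\,d\cW_v,\qquad\cK(u)=c\,u^{H-1/2}\ind_{u>0},
\end{equation}
where $\cW$ is a Brownian motion.

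Fix a smooth function $k$ that vanishes on $(-\infty,1]$, has $k'>0$ on $(1,2)$, and equals a constant $k_*$ on $[2,\infty)$. Then $k=\cK*\dot k$, where $\dot k(v)=c'\int_{-\infty}^v(v-u)^{1/2-H}k''(u)\,du$. This function is bounded and is $O(v^{-1/2-H})$ at infinity, so we may normalise $k$ by $\|\dot k\|_{L^2}=1$. For $0<\rho<t/4$, put
\begin{gather*}
k_\rho(s):=\rho^Hk(s/\rho),\qquad\xi:=\rho^{-1/2}\int\dot k(v/\rho)\,d\cW_v,\\
Z_s:=\int_\rho^\infty\cK(s-v)\,d\cW_v,\qquad S:=B-Z .
\end{gather*}
Then $S$, $Z-\xi k_\rho$ and $\xi$ are independent, and $\xi$ has the standard normal density $\mathfrak n$. The process $S$ equals $B$ on $[0,\rho]$ and is smooth on $(\rho,t]$. The functions on $[0,t]$ that vanish on $[0,\rho]$ and have two derivatives in $L^2$ embed continuously in the Cameron--Martin space of $Z$. In particular, the support of $Z$ consists of all paths vanishing on $[0,\rho]$.

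Adding $\alpha k_\rho$ to $w$, with $\alpha>0$, leaves $X$ unchanged on $[0,t-2\rho]$ and strictly lowers it afterwards. So for each $z$ there is at most one $\alpha=\alpha(z,w)$ such that the path $w^z:=w+\alpha k_\rho$ has $\zeta>t$ and $X_t=z$. The derivative of $X_t$ in the direction $k_\rho$ is $-J$, where
\[
J(w)=\int_\rho^{2\rho}k_\rho'(s)\exp\Big(\int_{t-s}^t\partial_y\mu(u,X_u)\,du\Big)ds>0 .
\]
Expressions involving $\alpha$ are taken to be zero when $\alpha$ does not exist.

Fix $z_0\in\cI$ and $d>0$ with $U:=[z_0-4d,z_0+4d]\subset\cI$. Choose $\bar\mu>\max_{[0,t]\times U}(|\mu|+|\partial_y\mu|)$ and a power of two $\rho_0<\min(t/4,d/(2\bar\mu))$. In the rest of this section, $\rho$ ranges over the powers of two not exceeding $\rho_0$. If $\|w\|_{2\rho}\le d$, $\zeta>t$ and $|X_t-z_0|\le d$, then $X$ stays in $U$ on $[t-2\rho,t]$, and
\begin{equation}\label{local}
J(w)\asymp\rho^H,\qquad|X_{t-s}-X_t-w(s)|<\bar\mu s\quad(0<s\le2\rho).
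\end{equation}
Put $\Omega_\rho:=\{\|w\|_{2\rho}<d\}$. Let $\Sigma_{\rho_0}:=\Omega_{\rho_0}$, and $\Sigma_\rho:=\Omega_\rho\cap\{\|w\|_{4\rho}\ge d/2\}$ for $\rho<\rho_0$. The sets $\Sigma_\rho$ cover $\Omega$, and those with index at most $\rho$ cover $\{\|w\|_{2\rho}\ge d/2\}$.

\begin{lem}\label{bridge}
There is a unique weakly continuous family $(\Pi_z)_{z\in\cI}$ of finite measures on $\Omega$ such that $\Pr(B\in dw,\,\zeta>t,\,X_t\in dz)=\Pi_z(dw)\,dz$. The total masses $p(t,z)$ are positive. For $|z-z_0|\le d$ the following hold.
\begin{itemize}
\item[(a)] If $F\ge0$ vanishes outside $\Omega_\rho$, then
\begin{equation}\label{coarea}
\Pi_z(F)=\E\big[F(B^z)\,\mathfrak n(\xi+\alpha(z,B))/J(B^z)\big].
\end{equation}
\item[(b)] Let $\chi\in\cA_K$ be infinite beyond $\rho$, with $\Pr[\chi]>0$. Let $E\subset[\chi]$ depend only on the path on $[0,\rho]$. Then, for every $n$,
\[
\Pi_z(E\cap\Sigma_\rho)\le C_{n,K}\,\rho^n\,\Pr[\chi]\,\Pr_\chi(E)^{1/2}.
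\]
In particular, $\Pi_z(\Sigma_\rho)\le C_n\rho^n$.
\item[(c)] Put $q(\ep):=\Pi_{g(t)-\ep}(\tau>t)=p(t,g(t)-\ep)\Psi_t(\ep)$. Then $q(\ep)\le Cq(\ep')+C_n\ep^n$ for small $\ep$ and all $\ep'\in[\ep,2\ep]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ be bounded and continuous, and vanish outside $\Omega_\rho$. Condition on $B^\perp:=B-\xi k_\rho$ and change variables from $\xi$ to $X_t$. This shows that the right side of \eqref{coarea} is a density of $\E[F(B);\zeta>t,X_t\in dz]$.

The integrand is bounded, by \eqref{local}. It vanishes for all $z$ if $\zeta(w)\le t-2\rho$. At every other $w$ it is jointly continuous in $(z,w,\xi)$. Where $\alpha$ exists, this follows from the implicit function theorem. Conversely, suppose that $(z_n,w_n)\to(z,w)$ and $w_n^{z_n}\in\Omega_\rho$. Then the $\alpha(z_n,w_n)$ are bounded and the solutions stay in $U$ on $[t-2\rho,t]$, so a subsequential limit shows that $\alpha(z,w)$ exists.

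The right side of \eqref{coarea} is therefore continuous in $z$. It follows that the measures it defines on the increasing open sets $\Omega_\rho$ are consistent, and they define a measure $\Pi_z$ on $\Omega$.

For (b), we may assume $\rho<\rho_0$. Note that $B^z=B^\perp+(\xi+\alpha)k_\rho$ agrees with $B$ on $[0,\rho]$. If $B^z\in\Sigma_\rho$, then $\|B^\perp\|_{4\rho}\ge d/4$ or $|\xi+\alpha|\ge c\rho^{-H}$. For every $l$, the integrand in \eqref{coarea} is thus at most
\[
C_l\,\rho^{-H}\big(\|B^\perp\|_{4\rho}^l+\rho^{lH}\big)\ind_E(B).
\]
Apply the Cauchy--Schwarz inequality under $\Pr_\chi$ and Lemma~\ref{apriori}(a), noting that $\xi$ is still standard normal.

The bound on $\Pi_z(\Sigma_\rho)$ gives finiteness and weak continuity near $z_0$. Weak continuity implies uniqueness, so the constructions for different $z_0$ agree. Any continuous path in $\cI$ from $x$ to $z_0$ solves \eqref{sde} for some $w$, and this $w$ lies in some $\Omega_\rho$. The integrand in \eqref{coarea}, with $F=\ind_{\Omega_\rho}$ and $z=z_0$, is positive near $w$. Since $B$ has full support, $p(t,z_0)>0$.

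For (c), take $z_0=g(t)$, $z=z_0-\ep$ and $\rho^H\asymp\sqrt\ep$. By (b), we may discard the paths with $\|B^z\|_{2\rho}\ge d/2$. For the others, \eqref{local} shows that increasing $\alpha$ by $O(\sqrt\ep)$ moves $X_t$ to $z_0-\ep'$ without leaving $\Omega_\rho$. This lowers $X$, so it preserves $\{\tau>t\}$. Finally, $\mathfrak n(v)\le C\mathfrak n(v')+C_n\ep^n$ whenever $|v-v'|=O(\sqrt\ep)$. Now use (a).
\end{proof}

Take $z_0=g(t)$ and write $\phi=\phi_t$. If $t-r<\tau\le t$, $\|B\|_r\le d/4$ and $r$ is small, then $\zeta>t$ and $|X_t-z_0|\le d$. Hence, for every $n$,
\begin{equation}\label{nuint}
\Pr(t-r<\tau\le t)=r^H\int_{|y|r^H\le d}\Pi_{g(t)-yr^H}(t-r<\tau\le t)\,dy+O(r^n).
\end{equation}

Call $t$ a \emph{cone point} if $\phi(s)\ge-Ks^H$ on $[0,t]$ for some $K$. At a cone point we use \eqref{Edef} with $\psi(s):=\phi(s)+\bar\mu s$, and put
\[
P_r:=\Pr(E_r^{\rho_0}(1,0)).
\]
Lemma~\ref{apriori}(b) gives $P_r\ge cr^C$, so the error in \eqref{nuint} is $o(r^HP_r)$.

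\begin{lem}\label{transfer}
Let $t$ be a cone point and write $z=g(t)-yr^H$.
\begin{itemize}
\item[(a)] There is $\Lambda\in(0,\infty)$ such that, for every admissible $(a,y)$,
\[
\Pi_z(\tau>t-ar)\sim\Lambda\,\Pr(E_r^{\rho_0}(a,y)),\qquad r\downarrow0 .
\]
\item[(b)] Let $L,\beta\ge1$. For all small $r$ with $\min_{[r,Lr]}\phi\le\beta r^H$, and all $y$ with $|y|r^H\le d$,
\[
\Pi_z(t-r<\tau\le t)\le C_{L,\beta}(1+|y|)^{-2}P_r .
\]
\end{itemize}
\end{lem}

\begin{proof}
The first step proves (b) and reduces (a) to a fixed $\Omega_\rho$. The second removes the drift near time $t$, the third passes to the limit, and the fourth shows that the limit is positive.

\textbf{Step 1:} By \eqref{local}, on $\Omega_\rho\cap\{X_t=z\}$ the event $\{\tau>t-ar\}$ implies $E_r^\rho(a,y)$. For $\rho\ge Lr$, let $\chi:=|y|r^H+\psi$ on $[r,\rho]$. By Lemma~\ref{apriori}(b), $\Pr[\chi]\le C(1+|y|)^C\rho^{-C}P_r$. Lemma~\ref{bridge}(b) then gives
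\begin{equation}\label{tail}
\Pi_z(\{\tau>t-r\}\cap\Sigma_\rho)\le C\rho\,(1+|y|)^CP_r .
\end{equation}

In the setting of (b), suppose that $t-r<\tau\le t$. At $s=t-\tau$ we have $w(s)\ge(y-K-1)r^H$. At some $s\in[r,Lr]$ we have $w(s)\le(y+\beta+1)r^H$. Thus $\|w\|_{Lr}\ge(|y|-C)r^H$, an event of $\Pr_\chi$-probability at most $C_n(1+|y|)^{-n}$. Lemma~\ref{bridge}(b) now gives
\[
\Pi_z(\{t-r<\tau\le t\}\cap\Sigma_\rho)\le C\rho\,(1+|y|)^{-2}P_r .
\]
For $\rho<Lr$, both bounds follow from $\Pi_z(\Sigma_\rho)\le C_n\rho^n$, $P_r\ge cr^C$ and $|y|\le dr^{-H}$. Summing over $\rho$ proves (b).

\textbf{Step 2:} Fix $\rho$ and an admissible $(a,y)$, and write $E=E_r^\rho(a,y)$. Let $F:\Omega\to[0,1]$ be continuous, equal to $1$ on $\{\|w\|_{2\rho}\le d/2\}$, and zero outside $\Omega_\rho$. For a power of two $\eta\le\rho$, define the bounded function
\[
G_\eta(z,w,\xi):=F(w^z)\,\frac{\mathfrak n(\xi+\alpha(z,w))}{J(w^z)}\,\ind\{\tau(w^z)>t-\eta\}.
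\]
Its bound does not depend on $\eta$. Let
\[
E^-:=E\cap\{B_s\le yr^H+\phi(s)-\bar\mu s\text{ for }s\in[ar,\eta]\}.
\]
By \eqref{local} and \eqref{coarea}, for small $r$,
\[
\E[G_\eta(z,B,\xi);E^-]\le\Pi_z(F;\tau>t-ar)\le\E[G_\eta(z,B,\xi);E].
\]
Lemma~\ref{apriori}(b) gives $\Pr(E^-\mid E)\ge1-C\eta^{1-H}$.

\textbf{Step 3:} By Lemma~\ref{mix}(b), the law of $B$ given $E$ converges as $r\downarrow0$ to a limit that does not depend on $(a,y)$. Given $E$, the pair $(Z,\xi)$ retains its law and is independent of $S$. Tightness and division of characteristic functions show that $S$ also converges in law. Denote the limit law of $(S,Z,\xi)$ by $\Q^\rho$. We claim that
\begin{equation}\label{Glim}
\E[G_\eta(z,B,\xi)\mid E]\to\Q^\rho\big(G_\eta(g(t),B,\xi)\big).
\end{equation}
There are two sources of discontinuity to deal with.

First, $G_\eta$ vanishes outside the open set $O:=\{\min(\tau,\zeta)>t-2\rho\}$, which depends only on the path on $[2\rho,t]$. Given $E$, the second moments of $S,S',S''$ on $[3\rho/2,t]$ are bounded uniformly in $r$. For the variances this follows from \cite[Theorem 5.1]{BL}. For the means it follows from Lemma~\ref{apriori}(a), \eqref{mean} and \eqref{press}, because $|\partial_s\cR(s,u)|+|\partial_s^2\cR(s,u)|\le Cu$ for $u\le\rho$ and $s\in[3\rho/2,t]$.

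So $S$ agrees on $[2\rho,t]$ with a Cameron--Martin shift of $Z$ whose norm is tight. The conditional laws of $B$ on $[2\rho,t]$ are therefore uniformly absolutely continuous with respect to the law of $Z$ there. Since $\ind_O$ is an increasing limit of continuous functions $F_1\ge0$ of the path on $[2\rho,t]$, it suffices to prove \eqref{Glim} for $F_1G_\eta$.

Second, by the proof of Lemma~\ref{bridge}, $F_1G_\eta$ is continuous at $(g(t),w,\xi)$ unless $w\in\mathcal T$. Here $\mathcal T$ is the set of $w$ for which the solution driven by $w^{g(t)}$ satisfies $X_{t-s}\le g(t-s)$ for all $s\in[\eta,2\rho)$, with equality somewhere.

Each line $w+\R k_{\eta/2}$ meets $\mathcal T$ at most once. To see this, take two points of the line, and let $Y(s)$ be the difference of the corresponding pinned solutions at time $t-s$. Then $Y(0)=Y(2\rho)=0$ and
\[
Y'=bY+\alpha_1k_{\eta/2}'+\alpha_2k_\rho'
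\]
for a bounded function $b$ and constants $\alpha_1,\alpha_2$, where we may assume $\alpha_1>0$. The function $Y(s)\exp(-\int_0^sb)$ is a positive constant on $[\eta,\rho]$, and must decrease strictly to zero on $[\rho,2\rho]$. Hence $Y>0$ on $[\eta,2\rho)$, and the two points cannot both lie in $\mathcal T$.

Under $\Q^{\eta/2}$, the process $B$ has an independent normal coordinate along $k_{\eta/2}$, so $\mathcal T$ is null. By Lemma~\ref{apriori}(b), the law of $B$ under $\Q^\rho$ is at most a constant multiple of its law under $\Q^{\eta/2}$. Thus $\Q^\rho(B\in\mathcal T)=0$, which proves \eqref{Glim}.

By Lemma~\ref{mix}(c), $\Pr(E)/\Pr(E_r^{\rho_0}(a,y))$ has a positive limit $\lambda_\rho$ that does not depend on $(a,y)$. Letting $\eta\downarrow0$ in Step 2, we get
\[
\frac{\Pi_z(F;\tau>t-ar)}{\Pr(E_r^{\rho_0}(a,y))}\to\Lambda_\rho:=\lambda_\rho\,\Q^\rho(G_0),\qquad G_0:=\lim_{\eta\downarrow0}G_\eta(g(t),B,\xi).
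\]
By \eqref{tail} and Lemma~\ref{flat}, omitting $F$ increases the ratio by $O(\rho)$, uniformly in small $r$. So the ratio without $F$ converges to the finite limit $\Lambda=\lim_{\rho\downarrow0}\Lambda_\rho$, and $\Lambda\ge\Lambda_\rho$ for every $\rho$.

\textbf{Step 4:} By Lemma~\ref{apriori} and the portmanteau theorem, the event
\[
\{S_s\le\phi(s)-\bar\mu s\text{ for }s\le\rho,\ \ \|S\|_\rho\le d/4\}
\]
has $\Q^\rho$-probability at least $e^{-C\rho^{1-H}}-C\rho^H$. This is positive for small $\rho$. On this event, the solution run backwards from $X_t=g(t)$ stays strictly below $g$ on $[t-\rho,t)$.

Continue this path backwards, keeping $X-g$ constant on $[t-2\rho,t-\rho]$. Then continue it within $\cI$, strictly below $g$, to $X_0=x$. For small $\rho$, the corresponding driving path $w$ has $\|w\|_{2\rho}<d/2$. We have $G_0>0$ whenever $B$ agrees with $w$ on $[0,\rho]$ and is close enough to $w$ on $[\rho,t]$. Given $S$, this has positive probability by the description of the support of $Z$. Hence $\Lambda_\rho>0$.
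\end{proof}

\begin{proof}[Proof of Theorem~\ref{point}]
If $\phi$ is flat, then $t$ is a cone point and $\psi$ is flat. By Lemmas~\ref{flat} and~\ref{transfer}(a),
\[
p(t,g(t))\,\Psi_t(yr^H)\sim\Lambda V(0,1)y^\vartheta P_r,\qquad y>0 .
\]
This proves regular variation. For $y\ne0$, the integrand in \eqref{nuint}, divided by $P_r$, tends to $\Lambda(V(1,y)-V(0,y))$. By Lemma~\ref{transfer}(b), dominated convergence and \eqref{Vint},
\[
\Pr(t-r<\tau\le t)\sim c_H\Lambda V(0,1)\,r^HP_r .
\]
This proves \eqref{equiv}.

Now assume \eqref{dini}. Then $\sum_{2^j\le t/2}2^{-jH}\sup_{I_j}|\psi|<\infty$, and in particular $\phi(s)=o(s^H)$. By Lemma~\ref{transfer}(a), $\Psi_t(\ep)$ is asymptotic to a positive multiple of $\Pr(B\le\ep+\psi\text{ on }[0,\rho_0])$. By Lemma~\ref{apriori}(b), the ratio of this probability to $\Pr(B\le\ep\text{ on }[0,\rho_0])$ tends to $1$ as $\rho_0\downarrow0$, uniformly in $\ep$. So the upper and lower limits of $\ep^{-\vartheta}\Psi_t(\ep)$ are positive and finite, and their ratio is arbitrarily close to $1$.
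\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

For fixed $t$, write
\[
D(r):=r^{-1}\Pr(t-r<\tau\le t),\qquad\underline\phi(r):=\min_{[0,r]}\phi .
\]
We treat separately the times at which $D(r)$ tends to zero, to a positive number, and to infinity. The boundary need not satisfy any cone condition, so we begin with estimates that use Cameron--Martin shifts instead of convexity.

In this section we apply the representation \eqref{mvn} to $W$ itself. For $\dot h\in L^2(\R)$, put $\xi(h):=\int\dot h\,d\cW$, $h(u):=\E W_u\xi(h)$ and $|h|:=\|\dot h\|_{L^2}$. For a set $A$ of paths of $W$,
\begin{equation}\label{CM}
\Pr(A+h)=\Pr(A)\,e^{-|h|^2/2}\,\E[e^{-\xi(h)}\mid A].
\end{equation}
Let $\cH_R$ consist of the $h$ with $|h|\le1$ and $\dot h$ supported in $[t-R,t]$. Such an $h$ vanishes on $[0,t-R]$ and has $\|h\|_t\le R^H$. Put $e_R(u):=k_R(u-t+3R)$. Then $|e_R|=1$, and $e_R$ rises from $0$ to $k_*R^H$ on $[t-2R,t-R]$ and is constant on either side.

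Write $\|\cdot\|_A$ for the norm of $L^{2/H}(\Pr(\,\cdot\mid A))$. For $|h|$ bounded, \eqref{CM} gives the following bound on the negative part of $\xi(h)$:
\begin{equation}\label{neg}
\|\xi(h)^-\|_A\le C\Big(1+\log^+\frac{\Pr(A+h)}{\Pr(A)}\Big).
\end{equation}
In particular, if $\Pr(A)\ge r^2$ with $r\le1/2$, then for every $h$,
\begin{equation}\label{triv}
\|\xi(h)\|_A\le C|h|\log(1/r).
\end{equation}

\begin{lem}\label{osc}
Let $r$ be small, $\Pr(A)\ge r^2$ and $N\ge1$. Suppose that $\|\xi(h)^-\|_A\le N(1+j)$ whenever $j\ge0$, $R=2^jr\le\sqrt r$ and $h\in\cH_R$. Then $\E[\,\|B\|_{2r}\mid A]\le CNr^H$.
\end{lem}

\begin{proof}
Since $\cH_R=-\cH_R$, the hypothesis also bounds $\|\xi(h)\|_A$. For $u,v\in[t-2r,t]$, the kernel of $W_u-W_v$ is supported in $(-\infty,t]$ and has norm $|u-v|^H$. For $j\ge2$, its restriction to $(-\infty,t-2^jr]$ has norm at most $C2^{-j(1-H)}|u-v|^H$. Cut the kernel at the points $t-2^jr$ with $4r\le2^jr\le\sqrt r$. Apply the hypothesis to the pieces with bounded support, and \eqref{triv} to the remaining piece. This gives $\|W_u-W_v\|_A\le CN|u-v|^H$, and Kolmogorov's criterion completes the proof.
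\end{proof}

For small $r$, put $\rho:=r^{1/4}$ and $\cN:=\{\|B\|_{2\rho}\le d/4\}$. Then $\Pr(\cN^c)=O(r^n)$ for every $n$. Define
\[
A_r:=\{t-r<\tau\le t\}\cup\{\min(\tau,\zeta)>t,\ X_t\ge g(t)-r^H\}.
\]
On $A_r\cap\cN$, the solution stays in $U$ throughout $[t-2\rho,t]$. So does the solution $\tilde X$ driven by $W+b$, provided that $b$ vanishes on $[0,t-2\rho]$ and $\|b\|_t\le d/4$. The difference $\tilde X-X$ solves a linear equation with bounded coefficient and forcing term $b$. Therefore
\begin{equation}\label{pert}
\begin{gathered}
\|\tilde X-X-b\|_t\le C\rho\|b\|_t,\\
\text{and $\tilde X-X$ has the sign of $b$ on any $[0,u]$ where $b$ is monotone.}
\end{gathered}
\end{equation}

We also have, on $A_r\cap\cN$,
\begin{equation}\label{drop}
\underline\phi(R)-\underline\phi(2R)\le2\|B\|_{2R}+2R^H,\qquad r\le R\le\rho .
\end{equation}
Indeed, if the left side is positive, then $X$ is below $g(t)+\underline\phi(2R)$ somewhere in $[t-2R,t-R]$. On the other hand, it is at least $g(t)+\underline\phi(R)-R^H$ somewhere in $[t-R,t]$.

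\begin{lem}\label{finite}
Suppose that $D$ is bounded near zero. If $D(r)\to0$, then $f(t)=0$. If $\liminf_{r\downarrow0}D(r)>0$, then $t$ is a cone point.
\end{lem}

\begin{proof}
Fix $c_1>0$, and consider a small $r$ with $\Pr(A_r)\ge c_1r$. Put $A:=A_r\cap\cN$. The constants below depend on $c_1$ but not on $r$. For $R=2^jr\le\sqrt r$, consider the shifts
\[
b=e_{2R}-2^{H/2}e_R\qquad\text{and}\qquad b=h+2k_*^{-1}e_R,\quad h\in\cH_R .
\]
Each vanishes on $[0,t-4R]$, first increases, and then stays between $cR^H$ and $CR^H$. By \eqref{pert}, $\tilde X\ge X$ on $[0,t]$. Thus
\[
A+b\subset A_r\cup\{t-4R<\tau\le t\},
\]
and so $\Pr(A+b)\le C2^j\Pr(A)$. By \eqref{neg}, $\|\xi(b)^-\|_A\le C(1+j)$.

Let $u_j:=\|\xi(e_{2^jr})^+\|_A$. The first type of shift gives $u_j\le2^{-H/2}u_{j+1}+C(1+j)$. At the first $j$ with $2^jr>\sqrt r$, \eqref{triv} gives $u_j\le Cj$. By backward induction, $u_j\le C(1+j)$ throughout. The second type of shift now verifies the hypothesis of Lemma~\ref{osc}, with $N$ bounded. By \eqref{drop},
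\begin{equation}\label{one}
\underline\phi(r)-\underline\phi(2r)\le Cr^H .
\end{equation}
Moreover, $A+2k_*^{-1}e_r\subset\{t-2r<\tau\le t\}$ by \eqref{pert}. Since $u_0\le C$, Jensen's inequality in \eqref{CM} gives
\begin{equation}\label{two}
D(2r)\ge c>0 .
\end{equation}

If $D(r)\to0$, then \eqref{two} shows that $\Pr(A_r)=o(r)$. Hence $\int_0^{2\ep}q=o(\ep^{1/H})$, and Lemma~\ref{bridge}(c) gives $q(\ep)=o(\ep^\vartheta)$. If $\liminf D>0$, then \eqref{one} holds for all small $r$. Summing it over $r/2,r/4,\dots$ gives $\underline\phi(r)\ge-Cr^H$.
\end{proof}

\begin{lem}\label{cone}
Let $t$ be a cone point. If $D(r)\to\infty$, then $f(t)=\infty$. If $D(r)$ has a positive finite limit, then $P_r\asymp r^{1-H}$, and there are $L,\beta$ such that $\min_{[r,Lr]}\phi\le\beta r^H$ for all small $r$.
\end{lem}

\begin{proof}
Put $a_r:=r^{H-1}P_r$. By Lemmas~\ref{flat} and~\ref{transfer}(a), $a_r\asymp r^{H-1}\Psi_t(r^H)$. The same lemmas, with Fatou's lemma applied to the part $-1<y<0$ of \eqref{nuint}, give $a_r\le CD(r)$.

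Given $L>1$, Lemma~\ref{apriori}(a) provides $\beta$ such that $\|B\|_{Lr}\le\beta r^H$ with probability at least $1/2$, conditionally on $E_{Lr}^{\rho_0}(1,0)$. If $\phi>\beta r^H$ on $[r,Lr]$, then $P_{Lr}\le2P_r$, that is,
\begin{equation}\label{alt}
a_r\ge\tfrac12L^{1-H}a_{Lr}.
\end{equation}
Otherwise, Lemma~\ref{transfer}(b) and \eqref{nuint} give $a_r\ge c_LD(r)$.

With $L^{1-H}=4$, we obtain $a_r\ge\min(c_LD(r),2a_{Lr})$ for all small $r$. Since $a_r$ is bounded below on compact subintervals of $(0,\rho_0)$, iteration gives $\liminf a_r\ge c_L\liminf D(r)$. This proves the first two assertions. If $a_r\asymp1$ and $L$ is large, then \eqref{alt} fails for all small $r$, which proves the last one.
\end{proof}

\begin{lem}\label{pless}
Let $h:\R\to\R$ be bounded and H\"older of order $H$. At almost every $t$ for which
\[
\inf_{0<r<1}\int_r^1\frac{h(t-s)-h(t)}{s^{1+H}}\,ds>-\infty,
\]
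we have $h(t-s)-h(t)=o(|s|^H)$ as $s\to0$.
\end{lem}

\begin{proof}
Let $h_y$ be the Poisson extension of $h$ at height $y$. Then $|h_y-h|\le Cy^H$, $|h_y'|\le Cy^{H-1}$ and $|h_y''|\le Cy^{H-2}$. Put
\[
\mathcal Lv(u):=\int_0^\infty\big(v(u-s)-v(u)\big)s^{-1-H}ds .
\]
The function $\Phi(u,y):=\mathcal Lh_y(u)$ is harmonic. For $|u-t|\le y\le1$, it differs by $O(1)$ from the integral in the statement with $r=y$. So $\Phi$ is bounded below in a truncated cone at $t$.

Plessner's theorem \cite[Chapter 6]{Po} states that at almost every boundary point, an analytic function either has a finite nontangential limit or maps every truncated cone onto a dense subset of $\mathbb C$. Hence $\Phi$ has a finite nontangential limit at almost every $t$ under consideration. At such a point, $r\,\partial_u\Phi(t+ru,ry)\to0$ as $r\downarrow0$, for all $u\in\R$ and $y>0$.

The functions $r^{-H}(h(t+r\,\cdot)-h(t))$ are uniformly H\"older. Let $v$ be any locally uniform subsequential limit as $r\downarrow0$, and let $v_y$ be its Poisson extension. By dominated convergence, $\mathcal Lv_y'=0$. The Fourier multiplier of $\mathcal L$ is a nonzero multiple of $(i\theta)^H$, which is smooth and nonzero away from the origin. So the bounded function $v_y'$ has Fourier transform supported at the origin, and is constant. Since $v_y$ grows sublinearly, $v_y'=0$. Letting $y\downarrow0$ gives $v\equiv v(0)=0$.
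\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
For almost every $t$, $D(r)$ converges to the finite density of the absolutely continuous part of $\nu$. Where this limit is zero, Lemma~\ref{finite} gives $f(t)=0$. By Theorem~\ref{point}, it remains to show that $\phi_t$ is flat for almost every $t$ in the set $\mathcal P$ where the limit is positive and finite.

\textbf{Step 1:} For an integer $N\ge2$, let $T_N$ be the compact set of $t\in[1/N,N]$ such that
\[
\phi_t(s)\ge-Ns^H\quad(0\le s\le t),\qquad\min_{[r,Nr]}\phi_t\le Nr^H\quad(0<r\le N^{-2}).
\]
By Lemmas~\ref{finite} and~\ref{cone}, these sets cover $\mathcal P$.

Let $t<t'$ belong to $T_N$, with $r:=t'-t\le N^{-2}$. Then $g(t')\le g(t)+Nr^H$. Also, for some $u\in[t'-Nr,t]$,
\[
g(t)-N(Nr)^H\le g(u)\le g(t')+Nr^H .
\]
So $g$ is H\"older of order $H$ on $T_N$. Let $h$ be a bounded extension of $g|_{T_N}$ to $\R$ that is H\"older of the same order.

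\textbf{Step 2:} Put $\gamma(s):=\operatorname{dist}(t-s,T_N)/s$. By Marcinkiewicz's theorem \cite[Chapter I, \S2.3]{St}, for almost every $t\in T_N$ we have $\int_0^1\gamma(s)^\lambda\,ds/s<\infty$ for all $\lambda>0$. Fix such a $t$ in $\mathcal P$ that is also a density point of $T_N$. Since the distance function is Lipschitz, the case $\lambda=1$ gives $\sum_{j<0}\gamma_j^2<\infty$, where $\gamma_j:=\sup_{I_j}\gamma$. Define
\[
\chi(s):=h(t-s)-h(t)+2\gamma(s)^{H/4}s^H .
\]

Condition on $\{B\le\phi\text{ on }[r,\rho_1]\}$, where $r$ and $\rho_1\le\rho_0$ are small powers of two with $4r<\rho_1$. For $s\in I_j\cap[2r,\rho_1/2]$, choose $s'\in[r,\rho_1]$ with $t-s'\in T_N$ and $|s-s'|=s\gamma(s)$. Then $B_{s'}\le h(t-s')-h(t)$, and so
\[
B_s\le h(t-s)-h(t)+N_j\gamma(s)^{H/2}s^H .
\]
Here $N_j$ is a constant plus the rescaled H\"older seminorm of order $H/2$ of $B$ on $[2^{j-1},2^{j+2}]$. By Lemma~\ref{apriori}(a), its conditional moments are bounded uniformly in $j$, $r$ and $\rho_1$. Thus $N_j>\gamma_j^{-H/4}$ with conditional probability at most $C\gamma_j^2$.

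Fix $\rho_1$ so small that these probabilities sum to at most $1/2$. By Lemmas~\ref{cone} and~\ref{apriori}(b),
\[
cr^{1-H}\le\Pr(B\le\phi\text{ on }[r,\rho_1])\le2\,\Pr(B\le\chi\text{ on }[2r,\rho_1/2]).
\]
By Lemma~\ref{tangent}, $\int_{2r}^{\rho_1/2}\chi(s)s^{-1-H}ds$ is bounded below as $r\downarrow0$. The term containing $\gamma$ has a finite integral, so the hypothesis of Lemma~\ref{pless} holds at $t$.

\textbf{Step 3:} For almost every such $t$, it follows that $\phi(s)=o(s^H)$ as $s\downarrow0$ with $t-s\in T_N$. Since $t$ is a density point, $\min_{[ar,br]}\phi\le o(r^H)$ for all $0<a<b$. For arbitrary small $s$, choose $s'\le s$ with $t-s'\in T_N$ and $s-s'=o(s)$. The cone condition at $t-s'$ gives
\[
\phi(s)\ge\phi(s')-N(s-s')^H=o(s^H).
\]
Hence $\phi$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Since $X_t$ has a density, $\nu$ has no atoms. By de la Vall\'ee Poussin's theorem, its singular part is carried by the times at which $D(r)\to\infty$. Fix such a $t$, and suppose that $\bar f(t)<\infty$. Then, for small $\ep$,
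\begin{equation}\label{small}
\Pr\big(\min(\tau,\zeta)>t,\ X_t\ge g(t)-\ep\big)\le C\ep^{1/H}.
\end{equation}
By Lemma~\ref{cone}, $t$ is not a cone point. We first select suitable scales and then derive a contradiction.

\textbf{Step 1:} We claim that there are a constant $K$ and arbitrarily small $r$ with
\begin{equation}\label{good}
\phi(r)\le0,\qquad\underline\phi(r)\ge-Kr^H .
\end{equation}
For $j\ge j_0$, where $2^{-j_0}\le t$, put $d_j:=2^{jH}(\underline\phi(2^{-j-1})-\underline\phi(2^{-j}))\ge0$.

The variable $\sum_{n/2\le j<n}2^{jH}\|B\|_{2^{-j}}$ has mean at most $Cn$. By \eqref{Rb}, it is a supremum of centred Gaussian variables with variances at most $Cn$. By Borell's inequality, it exceeds a suitable $C'n$ with probability at most $4^{-n}$. On the other hand, $\Pr(A_r\cap\cN)\ge2^{-n}$ for $r=2^{-n}$ and large $n$. So \eqref{drop} gives $\sum_{n/2\le j<n}d_j\le Cn$, and hence $\sum_{j_0\le j<n}d_j\le Cn$.

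It follows that the sequence
\[
2^{iH}|\underline\phi(2^{-i})|=\sum_{j\ge i}2^{-(j-i)H}d_j
\]
has bounded Ces\`aro means, so it is bounded by some $K$ along a subsequence. For $i$ in this subsequence, let $r$ be the first point of $[2^{-i},t]$ at which $\phi\le0$. Since $t$ is not a cone point, $\phi$ takes negative values arbitrarily near zero. Thus $r$ exists for large $i$ and tends to zero, and \eqref{good} holds.

\textbf{Step 2:} Take a small $r$ satisfying \eqref{good}. There is an integer $\lambda\ge1$ such that the event
\[
A:=\{t-r<\tau\le t\}\cap\cN\cap\{\lambda-1\le r^{-H}\|B\|_r<\lambda\}
\]
has $\Pr(A)\ge rD(r)/(4\lambda^2)$. Gaussian tails give $\lambda^2\le C\log(1/r)$, so $\Pr(A)\ge r^2$.

On $A$ we have $X_{t-r}<g(t)$ and $X_\tau\ge g(t)-Kr^H$. Therefore $|X-g(t)|\le(K+3\lambda)r^H$ on $[t-r,t]$. For $R=2^jr\le\sqrt r$ and $h\in\cH_R$, consider the shift
\[
b:=h-C_1\lambda(R/\rho)^He_\rho ,
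\]
where $C_1$ is a large constant. By \eqref{pert}, we have $\tilde X\le X$ on $[0,t]$. On $[t-\rho,t]$, the difference $X-\tilde X$ lies between $\frac12C_1k_*\lambda R^H$ and $2C_1k_*\lambda R^H$. By \eqref{good}, $\tilde X$ therefore stays below $g$ on $[0,t]$, and it ends above $g(t)-C\lambda R^H$. Now \eqref{small} gives
\begin{equation}\label{last}
\Pr(A+b)\le C\lambda^{1/H}R .
\end{equation}

Since $|b-h|\le C\lambda r^{H/4}$, \eqref{triv} gives $\|\xi(b-h)\|_A=o(1)$. Take first $h=0$ and $R=r$. Then \eqref{CM}, Jensen's inequality and \eqref{last} give $D(r)\le C\lambda^{2+1/H}$. Hence $\lambda\to\infty$ as $r\downarrow0$.

For general $h$, \eqref{neg} and \eqref{last} give $\|\xi(h)^-\|_A\le C(1+j+\log\lambda)$. Lemma~\ref{osc} then yields $\lambda-1\le C(1+\log\lambda)$, so $\lambda$ is bounded. This contradiction shows that $\bar f(t)=\infty$.

The last assertion of the theorem follows from (i) and (ii).
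\end{proof}

\section{Examples}\label{s:ex}

{\em Example {\em 1}: H\"older Boundaries.} Let $g$ be locally H\"older of some order greater than $H$ on $(a,b)$, and merely continuous elsewhere. Then \eqref{dini} holds at each $t\in(a,b)$. So $\tau$ has the positive density \eqref{formula} there, and for every such $t$ the density of the process killed at $g$ satisfies
\[
p(t,z)\,\Psi_t(g(t)-z)\sim c_H^{-1}\,p_\tau(t)\,(g(t)-z)^{(1-H)/H},\qquad z\uparrow g(t).
\]
This applies, for instance, to the fractional Ornstein--Uhlenbeck process. For $H=1/2$ and $\cI=(0,\infty)$ it covers Bessel processes killed at zero. An extension of the formula to diffusions on the half-line was anticipated in \cite{BD}.

\medskip
{\em Example {\em 2}: A Singular First Passage Law.} Let $\cI=\R$, and let $g-g(0)$ be a typical fixed path of an independent fractional Brownian motion of index at most $H$. By the law of the iterated logarithm and Fubini's theorem, almost no $t$ is a cone point. Lemma~\ref{finite} shows that $\nu$ is purely singular. By Theorem~\ref{main}, $f(t)=0$ for Lebesgue-almost every $t$, while $\bar f(t)=\infty$ for $\nu$-almost every $t$. Thus the countable exceptional set in Theorem~\ref{main} cannot be replaced by a set of Lebesgue measure zero. For a related singularity result in the Brownian case, see \cite{Kr}.

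\end{document}
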